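\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ghex}{\mathcal{G}_{\mathrm{hex}}}
\newcommand{\Gsq}{\mathcal{G}_{\mathrm{sq}}}
\newcommand{\bd}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Uniqueness and exponential decay of correlations with three colours for the hexagonal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
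We study the 3-state anti-ferromagnetic Potts model on the hexagonal lattice, whose
zero-temperature configurations are the proper 3-colourings. Salas and Sokal proved that
colourings of this lattice are disordered when there are at least four colours, and they predicted
that three are enough. We prove their prediction, which is the first case of Problem~3.2 in
Sokal's list of unsolved problems from 2000. At every temperature, zero included, there is exactly
one infinite-volume Gibbs measure, and all its correlations decay exponentially at a rate that is
uniform in the temperature. The proof follows a discrepancy at a single edge with a recursive
coupling. We show that on any planar bipartite graph this coupling is dominated by a
ferromagnetic random-cluster model, which on the hexagonal lattice is subcritical. No computer
assistance is used. As a consequence, the 3-colourings of any finite subgraph of the lattice can be
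approximately counted in deterministic polynomial time, and almost uniformly sampled in
polynomial time.
\end{abstract}

\section{Introduction}

Anti-ferromagnetic Potts models can stay disordered all the way down to zero temperature, because
they have so many ground states. On the \emph{hexagonal lattice} this has been expected since
the 1990s to happen with only three colours~\cite{SS,Salas}. In this paper we show that it does:
the \emph{Gibbs measure} is unique and the system has \emph{weak spatial mixing}. These terms
are explained in Section~\ref{sec:definitions}. Section~\ref{sec:results} contains the
statements of the results and compares them with earlier work.

\subsection{Definitions and background}
\label{sec:definitions}

Let $\Gsq$ be the square lattice, with vertex set $\Z^2$. We draw the hexagonal lattice $\Ghex$
as a brick wall on the same vertices. It has all the horizontal edges of $\Gsq$, and it has the
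vertical edge between $(i,j)$ and $(i,j+1)$ exactly when $i+j$ is even. Its faces are the hexagons
on the vertex sets $\{i,i+1,i+2\}\times\{j,j+1\}$ with $i+j$ even. We write $\G$ for either
lattice. Both are planar and bipartite.

Distances are measured in the maximum norm on $\Z^2$ unless we say otherwise. The set of
vertices within distance $n$ of $v$ is $\Lambda_n(v)$, and $\Lambda_n=\Lambda_n((0,0))$. A
\emph{region} $R$ is a finite non-empty set of vertices. It induces the subgraph $\G[R]$, and its
\emph{edge boundary} $\bd R$ consists of the edges of $\G$ with exactly one end in $R$. A
\emph{square of side $a$} is a translate of $\{1,\dots,a\}^2$.

The colours are the elements of $\Z_3$. Fix $\lambda\in[0,1]$, where $\lambda=e^{-\beta}$ and
$\beta$ is the inverse temperature. The \emph{weight} of a colouring $\sigma$ of the vertices
of a finite graph $H$ is $\lambda$ raised to the number of monochromatic edges, with $0^0=1$. The
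sum of the weights is the \emph{partition function} $Z_H$, and $\pi_H$ is the distribution
proportional to the weights. For $\lambda=0$ these are the number of proper 3-colourings of $H$
and the uniform distribution on them. We abbreviate $\pi_{\G[R]}$ to $\pi_R$, and we write
$\pi(f)$ for the expectation of $f$ under a distribution $\pi$.

A \emph{boundary colouring} of a region $R$ is a function $B\colon\bd R\to\Z_3\cup\{*\}$, where
$*$ stands for no colour. Under $B$, the weight of a colouring of $R$ gets a further factor
$\lambda$ for each edge $e\in\bd R$ whose end in $R$ has colour $B(e)$. The resulting
distribution is $\pi_R^B$, provided that some weight is positive. Thus $\pi_R$ corresponds to the
\emph{free} boundary colouring $B\equiv*$. A colouring of the vertices outside $R$ induces a
boundary colouring, in which each edge takes the colour of its outer end.

\begin{definition}[Gibbs measure]
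A probability measure on the colourings of $\G$ is a \emph{Gibbs measure} if, for every region
$R$, the conditional distribution on $R$ given the colours outside $R$ is almost surely
$\pi_R^B$, where $B$ is the induced boundary colouring.
\end{definition}

Every subsequential limit of the measures $\pi_{\Lambda_n}$ is a Gibbs measure, so the issue is
uniqueness. For two distributions on colourings, let $\dtv^{\,U}$ denote the total variation
distance between their marginals on the vertex set $U$.

\begin{definition}[Weak spatial mixing]
\label{def:wsm}
The model has \emph{weak spatial mixing} on squares if there are constants $C,c>0$ such that, for
every $n\geq1$ and any two boundary colourings $B$ and $B'$ of $\Lambda_{8n}$,
\[
\dtv^{\,\Lambda_n}\bigl(\pi_{\Lambda_{8n}}^{B},\pi_{\Lambda_{8n}}^{B'}\bigr)\leq Ce^{-cn}.
\]
\end{definition}

Strong spatial mixing, in the sense of~\cite{GMP,Jal}, asks for decay in the distance from the
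place where $B$ and $B'$ differ, in regions of every shape. For proper 3-colourings of $\Ghex$
it is false. Let $R$ be a horizontal path and give colour 0 to all its boundary edges except the
leftmost one. The colours 1 and 2 must then alternate along $R$, so the choice of 1 or 2 on that
edge determines the colour at the other end.

Finally, a \emph{fully polynomial-time approximation scheme} (FPTAS) for $Z_H$ is a deterministic
algorithm that, given $H$ and $\eps\in(0,1)$, returns a number within a factor $1\pm\eps$ of
$Z_H$ in time polynomial in the size of $H$ and in $1/\eps$.

\section{The results and related work}
\label{sec:results}

Our results are the following. The constants in the first two theorems do not depend on
$\lambda$.

\begin{theorem}
\label{thm:wsm}
For every $\lambda\in[0,1]$, the 3-state anti-ferromagnetic Potts model on the hexagonal lattice
has weak spatial mixing on squares.
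\end{theorem}

\begin{theorem}
\label{thm:unique}
For every $\lambda\in[0,1]$, the model on the hexagonal lattice has exactly one Gibbs measure
$\pi$. There are constants $C,c>0$ such that
\[
|\pi(fg)-\pi(f)\pi(g)|\leq C|A|e^{-cr}
\]
whenever $|f|,|g|\leq1$, $f$ depends only on the colours in a region $A$, and $g$ depends only
on the colours of finitely many vertices at distance at least $r$ from $A$.
\end{theorem}

\begin{theorem}
\label{thm:algorithms}
Fix a rational $\lambda\in[0,1]$. There is an FPTAS for $Z_H$ on the finite subgraphs $H$ of the
hexagonal lattice, given by the coordinates of their vertices and edges. There is also a
randomised algorithm that samples from $\pi_H$, to within total variation distance $\eps$, in
time polynomial in the size of $H$ and in $1/\eps$.
\end{theorem}

\begin{theorem}
\label{thm:square}
Fix $\lambda_0>3\sqrt3-5\approx0.1962$. Theorems~\ref{thm:wsm}--\ref{thm:algorithms} also hold
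on the square lattice, for $\lambda\in[\lambda_0,1]$.
\end{theorem}

For $q$-colourings of the hexagonal lattice, the best earlier result that we know of is due to
Salas and Sokal~\cite{SS}. They combined decimation with the Dobrushin criterion and, with
computer assistance, proved uniqueness and exponential decay for $q\geq4$. They predicted that the
threshold is $(3+\sqrt5)/2\approx2.618$, and the simulations of Salas~\cite{Salas} for $q=3$
agree with this. Sokal~\cite[Problem~3.2]{Sokal} asked for a proof of uniqueness and exponential
decay for $q=3$, and Theorem~\ref{thm:unique} supplies it. The number of colours cannot be lowered
further, since for $q=2$ the model is equivalent to the Ising model and orders at low
temperature. The lattice also matters. Koteck\'y, Sokal and Swart~\cite{KSS} proved that the
3-state model has several Gibbs measures at low temperature on a class of planar bipartite
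lattices that includes the diced lattice.

On the square lattice, Goldberg, Jalsenius, Martin and Paterson~\cite{GJMP} proved strong spatial
mixing, and so uniqueness, for $q=3$ and $\lambda\geq0.393$. Theorem~\ref{thm:square} enlarges the
range of uniqueness. It does not cover all $\lambda>0$, which is the conjectured range~\cite{SS}.

General results on colourings require more colours than the maximum degree $\Delta$, whereas here
$q=\Delta$. For example, Lu, Yang, Zhang and Zhu~\cite{LYZZ} gave an FPTAS for 4-colourings of
cubic graphs, and the recent rapid mixing theorems of Chen and Liu~\cite{CL} and
Yang~\cite{Yang} need $q$ to exceed $\Delta$ by a constant factor. Platnick and
Randall~\cite{PR} recently used planarity to obtain a randomised approximation scheme for
4-colourings of planar bipartite graphs. Their reduction to a six-vertex model relies on grouping
four colours into two pairs.

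Our reduction to single edges follows the proof by Jalsenius~\cite{Jal} of strong spatial mixing for 5-colourings
of the kagome lattice, which refines the recursive coupling of Goldberg, Martin and
Paterson~\cite{GMP}. There, a change of boundary condition is broken into discrepancies on single
edges. Each discrepancy is followed recursively, and each step is controlled by a worst-case ratio
of two counts of colourings. That bound is allowed to depend on the shape of the surrounding
region, so only the process as a whole has to die out, and a linear program certifies that it does.

Our coupling resembles this scheme, but the path described after Definition~\ref{def:wsm} shows that we cannot
let it colour the boundary. Our recursion therefore either deletes an edge or replaces it by an
interaction that takes a negative value. The main new fact is that, on a planar bipartite graph,
the relevant ratio always lies between 1 and 3, and equals 1 unless the edge closes a cycle. The
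ferromagnetic random-cluster model with cluster weight 3 has exactly these extreme ratios. Its
critical point, proved by Beffara and Duminil-Copin~\cite{BD}, takes the place of the linear
program.

Several other ingredients have precedents. The bound on the ratio combines Tutte's duality
between flows and face colourings~\cite{Tutte} with an embedding of Ising spins, as
in~\cite{WSK}, and the expansion that proves the first Griffiths inequality. Proving uniqueness
by domination with a percolation process goes back to van den Berg and Maes~\cite{BM} and to
Newman~\cite{Newman}. Newman compares a frustrated model with the ferromagnet at the same
temperature, while we compare zero temperature with a positive one. To pass from free to arbitrary
boundary colourings we use the fact that boundaries in the plane are one-dimensional, which was
exploited for a different purpose by Martinelli, Olivieri and Schonmann~\cite{MOS}. The counting
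algorithm follows the correlation decay approach of Weitz~\cite{Weitz}, and the sampler adds edges
one at a time, like that of Efthymiou~\cite{Eft}.

\section{The framework}
\label{sec:framework}

We treat the two lattices together. From now on, either $\G=\Ghex$ and $\lambda_0=0$, or $\G=\Gsq$
and $3\sqrt3-5<\lambda_0<1$. We assume $\lambda_0\leq\lambda<1$, since the colours are independent
when $\lambda=1$. The letters $C$ and $c$ denote positive constants that depend only on $\G$ and
$\lambda_0$ and may change from line to line. Theorem~\ref{thm:square} then needs no separate
proof.

Let $\zeta=e^{2\pi i/3}$. For $t\in[0,1]$ and colours $a,b$, put
\[
W_t(a,b)=1-t\,(\zeta^{a-b}+\zeta^{b-a})=
\begin{cases}1-2t&\text{if }a=b,\\ 1+t&\text{if }a\neq b.\end{cases}
\]
Three values of $t$ will be used. The value $t=0$ deletes an edge. The value
\[
x=\frac{1-\lambda}{2+\lambda}\in\bigl(0,\tfrac12\bigr]
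\]
gives the Potts interaction up to a constant factor, because $(1-2x)/(1+x)=\lambda$. The value
$t=1$ gives an interaction with values $-1$ and $2$. They are related by $W_x=(1-x)W_0+xW_1$.

Given a finite graph $G=(V,E)$, a vector of \emph{edge parameters} $t\in[0,1]^E$ and a function
$f$ of the colours, define
\[
N_t[f]=3^{-|V|}\sum_{\sigma\in\Z_3^V}f(\sigma)\prod_{e=uv\in E}W_{t_e}(\sigma(u),\sigma(v)),
\qquad N_t=N_t[1],\qquad \av{f}_t=\frac{N_t[f]}{N_t}.
\]
The sum $N_t[f]$ is affine in each $t_e$. If every parameter equals $x$ then
$\av{f}_t=\pi_G(f)$. In general $\av{\cdot}_t$ is an average with respect to a signed measure, and
we have yet to show that $N_t\neq0$.

The process that will dominate our coupling is the \emph{random-cluster model} with cluster weight
3. On a finite graph $H$ it gives a configuration $\xi\in\{0,1\}^{E(H)}$ a probability
$\phi_H(\xi)$ proportional to $y^{|\xi|}\,3^{k(\xi)}$. Here edges in state 1 are \emph{open}, edges
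in state 0 are \emph{closed}, $|\xi|$ is the number of open edges, and $k(\xi)$ is the number of
\emph{clusters}, that is, connected components of the open subgraph. The \emph{wired} measure on a
subgraph of $\G$ counts all clusters that touch its boundary as one. We quote the following
theorem.

\begin{theorem}[{\cite{BD} and \cite[Theorems 1.2 and 1.3]{DRT}}]
\label{thm:rc}
Let $y_c=\sqrt3$ for $\Gsq$, and let $y_c$ be the positive root of $y^3-9y-9=0$ for $\Ghex$. For
every $0<y<y_c$ there is $c>0$ such that, under the wired measure on a ball of radius $n$ in the
graph distance, the centre is joined to the boundary with probability at most $e^{-cn}$.
\end{theorem}

We fix
\[
y=\frac{3(1-\lambda_0)}{1+2\lambda_0},\qquad\text{so that}\qquad
\frac{3x}{1-x}=\frac{3(1-\lambda)}{1+2\lambda}\leq y .
\]
On $\Ghex$ we have $y=3$, which is below $y_c$ because $3^3-9\cdot3-9<0$. On $\Gsq$ the condition
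$y<\sqrt3$ is the same as $\lambda_0>3\sqrt3-5$. So Theorem~\ref{thm:rc} applies in both cases.

For $r\geq1$, let $\calA(v,r)$ be the event that an open path joins $\Lambda_r(v)$ to a vertex at
distance $2r$ from $v$. It depends only on the edges inside $\Lambda_{2r}(v)$.

\begin{lemma}
\label{lem:crossing}
Let $H$ be a finite subgraph of $\G$. If the squares $\Lambda_{2r}(v_1),\dots,\Lambda_{2r}(v_m)$
are disjoint, then $\phi_H\bigl(\bigcap_i\calA(v_i,r)\bigr)\leq(Ce^{-cr})^m$.
\end{lemma}

\begin{proof}
If $\calA(v,r)$ occurs, then some $u\in\Lambda_r(v)$ is joined to the boundary of the graph ball of
radius $r-1$ around $u$. This ball lies in $\Lambda_{2r}(v)$. Regard the edges missing from $H$ as
closed. Whatever the states of the edges outside the ball, the configuration inside it is
stochastically dominated by the wired measure~\cite[Chapters 3 and 4]{Grimmett}. By
Theorem~\ref{thm:rc} and a union bound over $u$, the event $\calA(v,r)$ has probability at most
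$Ce^{-cr}$ conditionally on all edges that are not inside $\Lambda_{2r}(v)$. Apply this to each
square in turn.
\end{proof}

\section{Positivity on planar bipartite graphs}
\label{sec:positivity}

\subsection{Colourings of the faces}

In this subsection $G=(V,E)$ is any finite bipartite graph drawn in the plane, and
$t\in[0,1]^E$. Orient the edges arbitrarily, and let $e^+$ and $e^-$ be the faces to the left and
right of $e$. We call them the \emph{sides} of $e$. They coincide if $e$ is a bridge.

Define $w_e\colon\Z_3\to\mathbb{R}$ by $w_e(0)=1$ and $w_e(\pm1)=-t_e$, so that
$W_{t_e}(a,b)=\sum_{j\in\Z_3}w_e(j)\zeta^{j(a-b)}$. For $j\colon E\to\Z_3$, let $\dv j(v)$ be the
sum of $j$ over the edges leaving $v$ minus its sum over the edges entering $v$. For
$A\colon V\to\Z_3$, let $\chi_A(\sigma)=\zeta^{\sum_vA(v)\sigma(v)}$. Expanding every edge and
summing over $\sigma$ gives
\begin{equation}
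\label{eq:flows}
N_t[\chi_A]=\sum_{j:\ \dv j=-A}\ \prod_{e\in E}w_e(j(e)).
\end{equation}
A function $j$ with $\dv j=0$ is a \emph{flow}. Fix any face $\alpha_0$. By planar
duality~\cite{Tutte}, the flows are in bijection with the colourings $\tau$ of the faces by
$\Z_3$ that have $\tau(\alpha_0)=0$, through $j(e)=\nabla\tau(e):=\tau(e^+)-\tau(e^-)$. Hence
\begin{equation}
\label{eq:faces}
N_t=\sum_{\tau:\ \tau(\alpha_0)=0}\ \prod_{e\in E}w_e(\nabla\tau(e)).
\end{equation}
The terms of this sum have both signs. The next lemma controls the cancellation, and it is the
source of all our estimates.

\begin{lemma}
\label{lem:faces}
Let $P$ be a non-empty set of faces and let $T$ be a set of edges that have both sides in $P$. For
$b\colon P\to\Z_3$ put
\[
Y(b)=\sum_{\tau:\ \tau|_P=b}\ \prod_{e\notin T}w_e(\nabla\tau(e)).
\]
Then $|Y(b)|\leq Y(0)$ for every $b$, and $1\leq Y(0)\leq N_t$.
\end{lemma}

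\begin{proof}
For a set $S$ of faces, let $\partial S$ be the set of edges with exactly one side in $S$, and let
$I(S)$ be the set of edges with both sides in $S$. The boundary lengths of the faces in $S$ add up
to $|\partial S|+2|I(S)|$. Each of these lengths is even, since $G$ is bipartite. Therefore
$|\partial S|$ is even.

Fix a colour $a$ and write the other two colours as signs $\pm1$. Group the terms of $Y(b)$
according to the set $S$ of faces whose colour is not $a$. Given $S$, a colouring is a function
$s\colon S\to\{\pm1\}$ whose values on $S\cap P$ are prescribed by $b$. An edge $e\notin T$
contributes $1$ if it has no side in $S$, and $-t_e$ if it has one. The contribution of $S$ is
therefore
\begin{equation}
\label{eq:group}
(-1)^{|\partial S\cap T|}\prod_{e\in\partial S\setminus T}t_e\
\sum_{s}\ \prod_{e\in I(S)\setminus T}\Bigl(\frac{1-t_e}{2}+\frac{1+t_e}{2}\,s(e^+)s(e^-)\Bigr),
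\end{equation}
where we used that $|\partial S\setminus T|$ and $|\partial S\cap T|$ have the same parity.

The sign in front depends only on $S\cap P$, which is determined by $b$. So it is the same for all
$S$ that occur. Expand the last product into monomials in $s$. All the coefficients are
non-negative. Summing a monomial over a sign that is not prescribed multiplies its coefficient by
0 or 2. Thus, up to one overall sign, $Y(b)$ is a polynomial with non-negative coefficients in the
prescribed signs, and its absolute value is largest when they are all $+1$. In other words,
$|Y(b)|$ does not decrease if, on $P$, we merge the two colours other than $a$ into either one of
them. Using this with $a=2$ we merge colour 1 into 0. Using it again with $a=1$ we merge colour 2
into 0. Hence $|Y(b)|\leq|Y(0)|$.

Now take $a=0$ and $b=0$. The sets $S$ that occur are those disjoint from $P$. For these, no edge
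of $T$ has a side in $S$ and no sign is prescribed. So (\ref{eq:group}) is a non-negative number
$\rho(S)$ that does not depend on $P$ or $T$, and $\rho(\emptyset)=1$. Choose $\alpha_0\in P$.
By~(\ref{eq:faces}),
\[
1\leq Y(0)=\sum_{S:\ S\cap P=\emptyset}\rho(S)\leq\sum_{S:\ \alpha_0\notin S}\rho(S)=N_t.
\qedhere
\]
\end{proof}

In particular $N_t\geq1$, so $\av{f}_t$ is always defined.

\begin{lemma}
\label{lem:ratio}
Let $t^0$ and $t^1$ be obtained from $t$ by setting the parameter of an edge $e$ to $0$ and to
$1$. Then
\[
1\leq N_{t^1}/N_{t^0}\leq3.
\]
The ratio equals $1$ if the ends of $e$ are not joined by a path of other edges with positive
parameters. Moreover, $N_t$ is non-decreasing in every parameter.
\end{lemma}

\begin{proof}
If there is no such path, then every flow that contributes to~(\ref{eq:flows}) vanishes on $e$, and
$N_t$ does not depend on $t_e$. Otherwise $e^+\neq e^-$, and we apply Lemma~\ref{lem:faces} with
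$P=\{e^+,e^-\}$ and $T=\{e\}$. By~(\ref{eq:faces}),
\[
N_{t^0}=Y(0,0)\qquad\text{and}\qquad N_{t^1}=Y(0,0)-Y(0,1)-Y(0,2).
\]
The inequality $|Y(b)|\leq Y(0)$ gives $N_{t^1}\leq3N_{t^0}$. The inequality $Y(0)\leq N_t$, taken
at $t=t^1$, gives $N_{t^0}\leq N_{t^1}$. The last claim follows because $N_t$ is affine in $t_e$.
\end{proof}

\begin{remark*}
Planarity is needed. With all parameters equal to 1, the sum~(\ref{eq:flows}) with $A=0$ is 11 for
$K_{3,3}$ with one edge removed, but only 5 for $K_{3,3}$.
\end{remark*}

A signed average need not be bounded by $\max|f|$. The next lemma is a substitute, and its bounds
do not depend on the size of $G$. Call $f$ \emph{neutral} if it is unchanged when the same element
of $\Z_3$ is added to all colours.

\begin{lemma}
\label{lem:signed}
\textup{(i)} Let $U_1,\dots,U_m$ be disjoint vertex sets, each inducing a connected subgraph of
$G$. Let $f_i$ be a neutral function of the colours on $U_i$, with $|f_i|\leq1$. Then
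$|\av{f_1\cdots f_m}_t|\leq27^{|U_1|+\dots+|U_m|}$.

\textup{(ii)} Suppose that $G$ is drawn inside a closed square of the plane, and that $f$ depends
only on the colours of $k\geq1$ vertices on the boundary of that square. If $|f|\leq1$ then
$|\av{f}_t|\leq3^{9k}$.
\end{lemma}

\begin{proof}
(i) Let $u=\sum_i|U_i|$, and let $T$ be the union of the edge sets of spanning trees of the sets
$U_i$. The Fourier expansion of $f_1\cdots f_m$ has at most $3^u$ terms $\chi_A$, with
coefficients of modulus at most 1. By neutrality, each $A$ that occurs sums to zero on every
$U_i$. So there is a function $j_0$, supported on $T$, with $\dv j_0=-A$. If $T$ is empty then
$A=0$ and we are done. Otherwise let $P$ be the set of sides of edges of $T$, and choose
$\alpha_0\in P$. Writing $j=j_0+\nabla\tau$ in~(\ref{eq:flows}) gives
\[
N_t[\chi_A]=\sum_{b:\ b(\alpha_0)=0}Y(b)\prod_{e\in T}w_e\bigl(j_0(e)+\nabla b(e)\bigr).
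\]
Since $|w_e|\leq1$ and $|P|\leq2u$, Lemma~\ref{lem:faces} bounds the modulus of this by
$9^uN_t$.

(ii) Averaging $f$ over the three shifts of the colours does not change $\av{f}_t$, so we may
assume that $f$ is neutral. Add a vertex outside the square and join it to each of the $k$ vertices
by a path of length 1 or 2, so that the graph stays plane and bipartite. Give the new edges
parameter 0, which leaves $\av{f}_t$ unchanged. The $k$ vertices and the new ones form a connected
set of size at most $2k+1\leq3k$, and (i) applies.
\end{proof}

\subsection{A random subgraph}

Let $H$ be a finite subgraph of $\G$, with edge set $E$. For $F\subseteq E$ and
$\eta\in\{0,1\}^F$, let $t(\eta)$ be the parameter vector that equals $\eta$ on $F$ and $x$
elsewhere. We write $N_\eta$ and $\av{\cdot}_\eta$ for $N_{t(\eta)}$ and $\av{\cdot}_{t(\eta)}$.
For $\omega\in\{0,1\}^E$ define
\[
\mathbb{P}_H(\omega)=x^{|\omega|}(1-x)^{|E|-|\omega|}\,N_\omega/N_\emptyset .
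\]
These numbers are positive by Lemma~\ref{lem:faces}. They sum to 1 because
$W_x=(1-x)W_0+xW_1$. The same identity, applied to the edges outside $F$, shows that
\begin{equation}
\label{eq:martingale}
\mathbb{E}_H\bigl[\av{f}_\omega\bigm|\omega|_F=\eta\bigr]=\av{f}_\eta ,
\end{equation}
where $\mathbb{E}_H$ is expectation under $\mathbb{P}_H$. In particular
$\pi_H(f)=\mathbb{E}_H[\av{f}_\omega]$.

\begin{lemma}
\label{lem:domination}
If $\eta,\eta'\in\{0,1\}^F$ and $\eta\leq\eta'$, then $\mathbb{P}_H(\,\cdot\mid\omega|_F=\eta)$ is
stochastically dominated by $\phi_H(\,\cdot\mid\xi|_F=\eta')$.
\end{lemma}

\begin{proof}
Fix an edge $e$ and configurations $\omega\leq\xi$ of all the other edges. Under $\phi_H$, the
conditional odds that $e$ is open are $y$ if its ends are joined in $\xi$, and $y/3$ if they are
not. Under $\mathbb{P}_H$ the odds are $x/(1-x)\leq y/3$ times the ratio in
Lemma~\ref{lem:ratio}. That ratio is at most 3. If the ends of $e$ are not joined in $\xi$, then
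they are not joined in $\omega$ and the ratio is 1. So the odds under $\mathbb{P}_H$ never exceed
those under $\phi_H$. By Holley's theorem~\cite[Theorem~4.8]{GHM}, this ordering of the single-edge
conditional probabilities implies stochastic domination.
\end{proof}

\section{Edge discrepancies}
\label{sec:edge}

We now compare two graphs that differ in one edge. The coupling below is a coupling of random
subgraphs, and the colours enter through the signed averages~(\ref{eq:martingale}). Such an
average may be exponentially large in the number of vertices through which the explored part
touches the rest of the graph. For this reason we stop the recursion at a distance where that
number is small.

\begin{lemma}
\label{lem:edge}
For every finite subgraph $H$ of $\G$, every edge $e=uv$ of $H$ and every $r\geq1$,
\[
\dtv^{\,V(H)\setminus\Lambda_r(u)}(\pi_H,\pi_{H-e})\leq Ce^{-cr}.
\]
\end{lemma}

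\begin{proof}
We may assume that $r$ is large. Let $f$ be a function of the colours outside $\Lambda_r(u)$, with
$|f|\leq1$.

\textbf{The coupling.} We generate three configurations, one edge at a time:
\[
\omega\sim\mathbb{P}_H,\qquad \omega'\sim\mathbb{P}_H(\,\cdot\mid\omega'_e=0),\qquad
\xi\sim\phi_H(\,\cdot\mid\xi_e=1).
\]
First reveal $e$. Then run stages $m=1,2,\dots,r$. In stage $m$, as long as some unrevealed edge
inside $\Lambda_m(u)$ is incident to the revealed $\xi$-cluster of $u$, reveal the first such edge
in a fixed order. Its three states are drawn from their conditional distributions, using one common
uniform random variable. By Lemma~\ref{lem:domination} we have $\omega\leq\xi$ and
$\omega'\leq\xi$ on all revealed edges. At the end, complete $\xi$ by sampling its remaining edges.

After stage $m$, let $K_m$ be the revealed $\xi$-cluster of $u$, and let $k_m$ be the number of
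its vertices at distance exactly $m$ from $u$. Let $\eta_m$ and $\eta'_m$ be the revealed parts of
$\omega$ and $\omega'$. By~(\ref{eq:martingale}), the averages $\av{f}_{\eta_m}$ and
$\av{f}_{\eta'_m}$ are martingales, with means $\pi_H(f)$ and $\pi_{H-e}(f)$.

\textbf{The averages after stage $m$.} Let $H'=H-K_m$. No edge of $H'$ has been revealed, and $f$
depends only on the colours in $H'$. An edge between $K_m$ and $H'$ either is closed in all three
configurations, or is unrevealed and leaves $\Lambda_m(u)$ from one of the $k_m$ outermost
vertices of $K_m$. So if $k_m=0$, both averages equal $\pi_{H'}(f)$.

Suppose that $k_m\geq1$. Let $N^{(1)}$ and $N^{(2)}$ denote the sums for the graphs $H[K_m]$ and
$H'$, with the parameters $t(\eta_m)$. For a colouring $\sigma$ of $H'$, let $g_\sigma$ be the
product of the factors $W_x$ on the unrevealed edges between $K_m$ and $H'$. It is a function of
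the colours of the $k_m$ outermost vertices. Each of them has at most two such edges, so
$|g_\sigma|\leq(3/2)^{2k_m}\leq3^{k_m}$. We have
\[
N_{\eta_m}[f]=N^{(2)}\sum_\sigma\pi_{H'}(\sigma)f(\sigma)\,N^{(1)}[g_\sigma].
\]
By Lemma~\ref{lem:signed}(ii), $|N^{(1)}[g_\sigma]|\leq3^{10k_m}N^{(1)}$. Setting the parameters
between $K_m$ and $H'$ to zero shows, by Lemma~\ref{lem:ratio}, that
$N_{\eta_m}\geq N^{(1)}N^{(2)}$. The same reasoning applies to $\eta'_m$. With $M=3^{10}$ we obtain
\begin{equation}
\label{eq:stage}
\bigl|\av{f}_{\eta_m}-\av{f}_{\eta'_m}\bigr|\leq2M^{k_m}\,\one[k_m\geq1].
\end{equation}

\textbf{Stopping.} Let $\eps>0$ be a constant, chosen below. Let $m^*$ be the first stage
$m\geq r/2$ with $k_m\leq\eps r$. Let $\mathcal{B}$ be the event that there is no such stage
$m\leq r$, and put $m^*=r$ on $\mathcal{B}$. Since $k_r\leq8r$, optional stopping
and~(\ref{eq:stage}) give
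\begin{equation}
\label{eq:stopped}
|\pi_H(f)-\pi_{H-e}(f)|\leq2M^{\eps r}\Pr[k_{m^*}\geq1]+2M^{8r}\Pr[\mathcal{B}].
\end{equation}
Both probabilities concern $\xi$ alone. As $\phi_H(\xi_e=1)\geq y/(y+3)$, the conditioning on
$\xi_e=1$ increases probabilities by at most a constant factor. If $k_{m^*}\geq1$ then
$\calA(u,\lfloor r/4\rfloor)$ occurs, so $\Pr[k_{m^*}\geq1]\leq Ce^{-c_0r}$ for some $c_0>0$ by
Lemma~\ref{lem:crossing}. Choose $\eps$ so that $M^\eps\leq e^{c_0/2}$. The first term
of~(\ref{eq:stopped}) is then exponentially small.

On $\mathcal{B}$, the cluster of $u$ reaches distance $r$ and has at least $\eps r^2/2$ vertices in
$\Lambda_r(u)$. Let $L$ be a constant, and let $r>4L$. Partition $\Z^2$ into the squares
$\Lambda_L(z)$ with $z\in(2L+1)\Z^2$. The number $n_L$ of squares that meet $\Lambda_r(u)$ satisfies
\[
\frac{r^2}{(2L+1)^2}\leq n_L\leq\frac{81r^2}{(2L+1)^2}.
\]
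The cluster meets at least $\eps n_L/162$ of these squares, and $\calA(z,L)$ occurs for each one
that it meets. The centres $z$ fall into four classes, within each of which the squares
$\Lambda_{2L}(z)$ are disjoint. By Lemma~\ref{lem:crossing} and a union bound over sets of centres,
\[
\Pr[\mathcal{B}]\leq C\,2^{n_L}\,(Ce^{-cL})^{\eps n_L/648}\leq C\,2^{-n_L},
\]
provided that $L$ is large enough. Since $n_L$ grows quadratically in $r$, the second term
of~(\ref{eq:stopped}) is at most $Ce^{-r}$.
\end{proof}

Deleting several edges is a sequence of single-edge discrepancies. As Lemma~\ref{lem:edge} holds
for all subgraphs, the triangle inequality gives the following.

\begin{lemma}
\label{lem:cut}
Let $H$ be a finite subgraph of $\G$ and let $F\subseteq E(H)$. If $U\subseteq V(H)$ is at distance
at least $r$ from the ends of all edges in $F$, then
$\dtv^{\,U}(\pi_H,\pi_{H-F})\leq C|F|e^{-cr}$.
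\end{lemma}

\section{Weak spatial mixing}
\label{sec:wsm}

So far all boundaries have been free. An arbitrary boundary colouring of a square of side $n$ can
multiply probabilities by $e^{Cn}$, which is more than Lemma~\ref{lem:cut} can absorb. We will
show that, on most rings inside the square, its effect amounts to changing only a small fraction of
the colours. This replaces $C$ by a constant as small as we like.

For a square $R$ and an integer $k\geq0$, the \emph{$k$-core} $R^{(k)}$ is the set of vertices of
$R$ at distance more than $k$ from $\Z^2\setminus R$.

\subsection{Changing the boundary colouring}

In the next proof we colour towards a place where there is room to spare. This is the usual
argument for degree-choosability~\cite{ERT}, and a similar device unlocks vertices in~\cite{Jal}.

\begin{lemma}
\label{lem:repair}
There is a constant $K>1$ such that the following holds for every square $R$ of side at least 4.
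The distribution $\pi_R^B$ is defined for every boundary colouring $B$. If $B$ and $B'$ differ on
at most $m$ edges, and $f\geq0$ depends only on the colours in $R^{(4)}$, then
$\pi_R^B(f)\leq K^m\pi_R^{B'}(f)$.
\end{lemma}

\begin{proof}
Let $Z^B[f]$ be the sum over all colourings of $R$ of $f$ times the weight under $B$. It suffices
to find $K_0>1$ with $Z^B[f]\leq K_0^mZ^{B'}[f]$. Indeed, comparison with the free boundary
colouring then shows that $Z^{B}[1]>0$ for all $B$, and we can take $K=K_0^2$. On $\Gsq$ the
constant $K_0=1/\lambda_0$ works.

On $\Ghex$, for each edge on which $B$ and $B'$ differ, choose a block of four columns and two rows
in $R$ that contains its inner end. Such a block is connected and contains a hexagonal face. Let
$D$ be the union of the blocks. Then $|D|\leq8m$, and $D$ is disjoint from $R^{(4)}$.

Given any colouring of $R\setminus D$, we can colour $D$ so that under $B'$ no edge with an end in
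$D$ is monochromatic. To do so, pick a hexagonal face in each component of $\G[D]$. Colour the
other vertices of the component in decreasing order of their graph distance, within the component,
from that face. Each has an uncoloured neighbour when its turn comes, so at most two colours are
forbidden. Afterwards each vertex of the hexagon has at least two colours available. An even cycle
can be properly coloured from any lists of size two~\cite{ERT}, so the colouring can be completed.

Recolouring $D$ in this way maps each colouring of $R$ to one with the same value of $f$, whose
weight under $B'$ is at least the original weight under $B$. The map is at most $3^{8m}$-to-one,
so $K_0=3^8$ works.
\end{proof}

\subsection{Typical boundary colourings}

Let $R$ be a square of side at least 4. If a colouring $\sigma$ induces the boundary colouring $B$
of $R$, put
\[
\delta_{R,k}(\sigma)=\dtv^{\,R^{(k)}}(\pi_R^B,\pi_R).
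\]
This function takes values in $[0,1]$, depends only on the colours of the outer neighbours of $R$,
and is neutral.

\begin{lemma}
\label{lem:typical}
Let $R$ be a square of side $a\geq4$, and let $H$ be a finite subgraph of $\G$ that contains every
edge with an end in $R$. Then $\pi_H(\delta_{R,k})\leq Cae^{-ck}$.
\end{lemma}

\begin{proof}
We may assume that $k\geq4$ and that $R^{(k)}$ is not empty. Let $R'=R^{(\lfloor k/2\rfloor)}$ and
$F=\bd R'$. There are at most $4a$ edges in $F$, and their ends are at distance at least $k/2-1$
from both $R^{(k)}$ and $O=V(H)\setminus R$. Let $\theta=Cae^{-ck}$ be the resulting bound in
Lemma~\ref{lem:cut}.

The marginal of $\pi_H$ on $R^{(k)}\cup O$ is within $\theta$ of that of $\pi_{H-F}$, which is the
product of its marginals on $R^{(k)}$ and on $O$. The first factor is the marginal of $\pi_{R'}$. By
Lemma~\ref{lem:cut} applied to $\G[R]$, it is within $\theta$ of the marginal of $\pi_R$. The
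second factor is within $\theta$ of the marginal of $\pi_H$ on $O$. So the marginal of $\pi_H$ on
$R^{(k)}\cup O$ is within $3\theta$ of the product of the marginal of $\pi_R$ on $R^{(k)}$ and the
marginal of $\pi_H$ on $O$. The total variation distance between these two distributions is
exactly $\pi_H(\delta_{R,k})$.
\end{proof}

Let $\gamma\in(0,1)$, let $\ell$ be a large integer and put $k=\lceil\sqrt\ell\,\rceil$. For
$z\in\Z^2$, the \emph{cell} $U_z$ and its \emph{closure} $\overline U_z$ are
\[
U_z=\ell z+\{1,\dots,\ell-1\}^2,\qquad \overline U_z=\ell z+\{0,\dots,\ell\}^2 .
\]
The cell is \emph{bad} in a colouring $\sigma$ if $\delta_{U_z,k}(\sigma)>\gamma$. The next lemma
says that the cost of making many cells bad is proportional to their area.

\begin{lemma}
\label{lem:deviation}
For every $\gamma\in(0,1)$ and every sufficiently large $\ell$ there is $\kappa>0$, independent of
$\lambda$, with the following property. If $J\subseteq\Z^2$ is finite and $H$ is a finite subgraph
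of $\G$ that contains $\G[\overline U_z]$ for all $z\in J$, then
\[
\pi_H\bigl(U_z\text{ is bad for at least $\gamma|J|$ indices }z\in J\bigr)\leq e^{-\kappa|J|}.
\]
\end{lemma}

\begin{proof}
Let $f_z$ be the indicator that $U_z$ is bad. It is a neutral function of the colours on the
connected set $\overline U_z$. By Lemma~\ref{lem:typical} and Markov's inequality,
$\pi_{H'}(f_z)\leq p:=C\ell e^{-c\sqrt\ell}/\gamma$ for every finite subgraph $H'$ of $\G$ that
contains $\G[\overline U_z]$. Take $\ell$ so large that $1+2p\leq2^{\gamma/2}$. Let
$M_\ell=27^{(\ell+1)^2}$. Choose $r\geq\ell$ so large that the quantity $Ce^{-cr}$ of
Lemma~\ref{lem:crossing} is at most $p/M_\ell$.

We claim that if $I\subseteq J$ and the squares $\Lambda_{2r}(\ell z)$, $z\in I$, are disjoint, then
\begin{equation}
\label{eq:product}
\pi_H\Bigl(\prod_{z\in I}f_z\Bigr)\leq(2p)^{|I|}.
\end{equation}
Draw $\omega$ from $\mathbb{P}_H$. Let $D_z$ be the union of the clusters of $\omega$ that are
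contained in $\Lambda_{2r-1}(\ell z)$. Let $I_0$ be the set of $z\in I$ for which $\calA(\ell z,r)$
does not occur. For $z\in I_0$ we have $\overline U_z\subseteq D_z$. All edges leaving $D_z$ are
closed, and changing the states of edges inside $D_z$ changes neither $I_0$ nor any of the sets
$D_{z'}$, $z'\in I$.

Condition on $I_0$, on the sets $D_z$ for $z\in I_0$, and on the states $\eta$ of all edges that are
not inside one of these sets. By the last observation, this is the same as conditioning on
$\omega|_F=\eta$ for a fixed set $F$. By~(\ref{eq:martingale}), the conditional mean of
$\av{\prod_{z\in I}f_z}_\omega$ is
\[
\Bigl\langle\prod_{z\in I}f_z\Bigr\rangle_\eta
=\prod_{z\in I_0}\pi_{H[D_z]}(f_z)\cdot\Bigl\langle\prod_{z\in I\setminus I_0}f_z\Bigr\rangle_\eta .
\]
By Lemma~\ref{lem:signed}(i), its modulus is at most $p^{|I_0|}M_\ell^{|I\setminus I_0|}$. By
Lemmas~\ref{lem:domination} and~\ref{lem:crossing}, each possible value of $I_0$ has probability at
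most $(p/M_\ell)^{|I\setminus I_0|}$. Summing over $I_0$ proves~(\ref{eq:product}).

Choose an integer $s$ with $s\ell>4r$ and split $J$ into $s^2$ classes modulo $s$. Let $X_I$ be the
number of bad cells in a class $I$, and let $X$ be the total number. Expanding
$2^{X_I}=\prod_{z\in I}(1+f_z)$ and using~(\ref{eq:product}) gives
$\pi_H(2^{X_I})\leq(1+2p)^{|I|}$. By H\"older's inequality,
\[
\pi_H\bigl(2^{X/s^2}\bigr)\leq(1+2p)^{|J|/s^2}\leq2^{\gamma|J|/(2s^2)}.
\]
Markov's inequality now gives the lemma with $\kappa=\gamma\ln2/(2s^2)$.
\end{proof}

\subsection{Arbitrary boundary colourings}

\begin{theorem*}[\ref{thm:wsm}, repeated]
For every $\lambda\in[0,1]$, the 3-state anti-ferromagnetic Potts model on the hexagonal lattice
has weak spatial mixing on squares.
\end{theorem*}

\begin{proof}
We may assume that $n$ is large. Let $B$ be any boundary colouring of $\Lambda_{8n}$, and put
\[
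\nu=\pi^B_{\Lambda_{8n}},\qquad\mu=\pi_{\Lambda_{8n}},\qquad\delta=\delta_{\Lambda_{2n},n}.
\]
The $n$-core of $\Lambda_{2n}$ is $\Lambda_n$. Conditioning on the colours outside $\Lambda_{2n}$
shows that $\dtv^{\,\Lambda_n}(\nu,\pi_{\Lambda_{2n}})\leq\nu(\delta)$. Since $\pi_{\Lambda_{2n}}$
does not depend on $B$, it suffices to prove that $\nu(\delta)\leq Ce^{-cn}$.

By Lemma~\ref{lem:typical}, $\mu(\delta)\leq Ce^{-c_1n}$ for some $c_1>0$. Choose $\gamma\in(0,1)$ so
that $K^{600\gamma}\leq e^{c_1/2}$, where $K$ comes from Lemma~\ref{lem:repair}. Then choose $\ell$
large enough for Lemma~\ref{lem:deviation}, and so that $k=\lceil\sqrt\ell\,\rceil$ satisfies
$2(k+1)\leq\gamma\ell$ and $k+2\leq\lfloor\ell/2\rfloor$. Assume $n\geq\ell$.

For each integer $m$ with $3n\leq m\ell\leq6n$, the \emph{ring} $m$ consists of the cells indexed
by
\[
J_m=\{-m-1,\dots,m\}^2\setminus\{-m,\dots,m-1\}^2 .
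\]
The rings are disjoint, their closures lie in $\Lambda_{7n}$, and
$24n\leq\ell|J_m|=\ell(8m+4)\leq52n$. There are between $2n/\ell$ and $6n$ rings. A ring is
\emph{good} if fewer than $\gamma|J_m|$ of its cells are bad. Let $\mathcal{R}_m$ be the event that
ring $m$ is good.

\textbf{Step 1: some ring is good.} If no ring is good, then at least a fraction $\gamma$ of the
cells in all the rings together are bad. There are at least $48n^2/\ell^2$ such cells. The boundary
of $\Lambda_{8n}$ has at most $68n$ edges. So Lemmas~\ref{lem:repair} and~\ref{lem:deviation} give
\begin{equation}
\label{eq:noring}
\nu(\text{no ring is good})\leq K^{68n}e^{-48\kappa n^2/\ell^2}\leq Ce^{-n}.
\end{equation}

\textbf{Step 2: coupling on a good ring.} Fix $m$, and let $R_m=\Lambda_{m\ell+\lfloor\ell/2\rfloor}$.
Let $\Gamma_m$ be the set of vertices at distance 1 from $R_m$. It runs through the middle of the
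cells of ring $m$ and is covered by their closures. Each closure contains at most $2\ell$ vertices
of $\Gamma_m$, and at most $2(k+1)$ of these lie outside the $k$-core of the cell. Define
\[
h_m(\sigma)=\pi_{R_m}^{B(\sigma)}(\delta)\in[0,1],
\]
where $B(\sigma)$ is the boundary colouring of $R_m$ induced by the colours on $\Gamma_m$. Under
both $\nu$ and $\mu$, this is the conditional expectation of $\delta$ given the colours outside
$R_m$.

Couple $\sigma\sim\nu$ and $\sigma'\sim\mu$ as follows. First draw, independently for $\sigma$ and
$\sigma'$, the colours of all vertices that are not in a cell of ring $m$. This determines which of
these cells are bad. Under either measure the cells are now conditionally independent, and we
couple them independently of one another. If a cell is bad in neither colouring, then the two
conditional distributions on its $k$-core are within $2\gamma$ of each other. We couple them so
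that the cores agree with probability at least $1-2\gamma$.

Suppose that ring $m$ is good in both colourings. Then at most $2\gamma|J_m|$ of its cells are bad
in $\sigma$ or in $\sigma'$. By Hoeffding's inequality, except with probability
$e^{-2\gamma^2|J_m|}$, the cores differ in at most $3\gamma|J_m|$ of the other cells. In that case
the number of vertices of $\Gamma_m$ on which $\sigma$ and $\sigma'$ differ is at most
\[
5\gamma|J_m|\cdot2\ell+2(k+1)|J_m|\leq11\gamma\ell|J_m|\leq600\gamma n .
\]
Each vertex of $\Gamma_m$ is an end of at most one edge of $\bd R_m$. The function $\delta$ depends
only on the colours in $\Lambda_{2n+1}\subseteq R_m^{(4)}$. So Lemma~\ref{lem:repair} gives
$h_m(\sigma)\leq K^{600\gamma n}h_m(\sigma')\leq e^{c_1n/2}h_m(\sigma')$. Taking expectations, and
using $\mu(h_m)=\mu(\delta)$ and Lemma~\ref{lem:deviation} for ring $m$, we find that
\begin{equation}
\label{eq:goodring}
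\nu(h_m\one_{\mathcal{R}_m})\leq e^{c_1n/2}\mu(\delta)+e^{-\kappa|J_m|}+e^{-2\gamma^2|J_m|}
\leq Ce^{-2c_2n}
\end{equation}
for some constant $c_2>0$.

\textbf{Step 3: conclusion.} The event $\mathcal{R}_m$ also depends on colours inside $R_m$, so we
cannot simply replace $h_m$ by $\delta$ in~(\ref{eq:goodring}). Instead we split according to the
size of $h_m$. The event $\{h_m\leq e^{-c_2n}\}$ is determined by the colours outside $R_m$, and so
\[
\nu\bigl(\delta\,\one[h_m\leq e^{-c_2n}]\bigr)=\nu\bigl(h_m\one[h_m\leq e^{-c_2n}]\bigr)
\leq e^{-c_2n}.
\]
By~(\ref{eq:goodring}) and Markov's inequality,
$\nu(\mathcal{R}_m\cap\{h_m>e^{-c_2n}\})\leq Ce^{-c_2n}$. Hence
$\nu(\delta\one_{\mathcal{R}_m})\leq Ce^{-c_2n}$. Summing over the rings and
adding~(\ref{eq:noring}) gives $\nu(\delta)\leq Ce^{-cn}$.
\end{proof}

\begin{theorem*}[\ref{thm:unique}, repeated]
For every $\lambda\in[0,1]$, the model on the hexagonal lattice has exactly one Gibbs measure
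$\pi$, and $|\pi(fg)-\pi(f)\pi(g)|\leq C|A|e^{-cr}$ for all $f$, $g$, $A$ and $r$ as in
Section~\ref{sec:results}.
\end{theorem*}

\begin{proof}
The marginal of a Gibbs measure on $\Lambda_{8n}$ is a mixture of distributions
$\pi^B_{\Lambda_{8n}}$. By Theorem~\ref{thm:wsm}, any two Gibbs measures are within $Ce^{-cn}$ of
each other on $\Lambda_n$, for every $n$. They therefore agree on every finite set. It follows that
the Gibbs measure $\pi$ is unique and that it is the limit of $\pi_{\Lambda_n}$.

For the second claim we may assume $r\geq4$. Let $F$ be the edge boundary of the set of vertices
within distance $r/2$ of $A$, and let $H=\G[\Lambda_n]$ with $n$ large. We have
$|F|\leq4|A|(r+1)^2$, and the ends of these edges are at distance at least $r/2-1$ from all
vertices on which $f$ or $g$ depends. Under $\pi_{H-F}$ the functions $f$ and $g$ are independent.
Applying Lemma~\ref{lem:cut} to $f$, $g$ and $fg$ gives
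$|\pi_H(fg)-\pi_H(f)\pi_H(g)|\leq C|A|e^{-cr}$. Now let $n\to\infty$.
\end{proof}

\section{Approximate counting and sampling}
\label{sec:algorithms}

The algorithms use only Lemmas~\ref{lem:ratio}, \ref{lem:edge} and~\ref{lem:cut}. This is why they
work on subgraphs of every shape, although strong spatial mixing fails.

\begin{theorem*}[\ref{thm:algorithms}, repeated]
For every fixed rational $\lambda\in[0,1]$ there are an FPTAS for $Z_H$ and a polynomial-time
approximate sampler for $\pi_H$ on the finite subgraphs $H$ of the hexagonal lattice.
\end{theorem*}

\begin{proof}
Let $H$ have $n$ vertices and edges $e_1,\dots,e_m$, where $e_i=u_iv_i$ and $m\leq2n$. Let $H_i$ be
the spanning subgraph with the first $i$ edges. Put $r=\lceil C_0\log(2n/\eps)\rceil$, where $C_0$
is a large constant. Consider the colourings of a subgraph of $\G[\Lambda_r(u)]$, with any boundary
colouring. Dynamic programming over the columns computes their total weight, and samples from
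them, with $3^{O(r)}$ arithmetic operations on rationals of $O(r^2)$ bits. This is polynomial in $n$
and $1/\eps$.

\textbf{Counting.} We have $Z_{H_0}=3^n$ and
\[
\frac{Z_{H_i}}{Z_{H_{i-1}}}=\pi_{H_{i-1}}(g_i),\qquad\text{where}\quad
g_i(\sigma)=\frac{W_x(\sigma(u_i),\sigma(v_i))}{1+x}\in[0,1].
\]
By the monotonicity in Lemma~\ref{lem:ratio}, this ratio is at least $1/(1+x)\geq2/3$. Compute
instead the expectation of $g_i$ in the subgraph of $H_{i-1}$ induced by the vertices in
$\Lambda_r(u_i)$. This amounts to deleting $O(r)$ edges at distance at least $r-1$ from $u_i$ and
$v_i$. By Lemma~\ref{lem:cut} the relative error is at most $Cre^{-cr}$, which is at most
$\eps/(4n)$ if $C_0$ is large. So $3^n$ times the product of the $m$ estimates is within a factor
$1\pm\eps$ of $Z_H$.

\textbf{Sampling.} Start from independent uniform colours, which is a sample from $\pi_{H_0}$. In
step $i$, keep the colours outside $\Lambda_r(u_i)$. Resample those inside, with probabilities
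proportional to the weight contributed by the edges of $H_i$ that have an end in $\Lambda_r(u_i)$.
If all these weights are zero, do nothing.

This step preserves $\pi_{H_i}$, and whenever it resamples, its output depends only on the colours
outside $\Lambda_r(u_i)$. By Lemma~\ref{lem:edge}, the marginals of $\pi_{H_{i-1}}$ and $\pi_{H_i}$
outside $\Lambda_r(u_i)$ are within $Ce^{-cr}$ of each other. Hence the step maps $\pi_{H_{i-1}}$
to a distribution within $Ce^{-cr}$ of $\pi_{H_i}$. No step increases the total variation distance
between two distributions, so the final error is at most $mCe^{-cr}\leq\eps$.
\end{proof}

\begin{remark*}
The constant $c$, and with it the degree of the running times, comes from Theorem~\ref{thm:rc}, and
we have not made it explicit. Apart from Lemma~\ref{lem:repair}, the only place where the choice
between the two lattices mattered was the inequality $y<y_c$. On the square lattice that
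inequality fails for $\lambda\leq3\sqrt3-5$, and our argument leaves those temperatures open.
\end{remark*}

\end{document}
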